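\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\K{\mathbb{K}}
\def\G{\mathbb{G}}
\def\O{\mathcal{O}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{A Lefschetz Theorem for Tropical Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropical lifting problem asks which balanced polyhedral complexes are tropicalizations of algebraic cycles. We prove that a reduced complex of dimension at least two lifts if and only if its intersection with a sufficiently fine tropical hypersurface lifts. In fact, every realization of the section lies on a cycle of the expected degree whose tropicalization is close to the given complex. This holds in every codimension and characteristic, and inside any subvariety of the torus. As an application, the lifting problem for a reduced complex of any dimension is equivalent to the lifting problem for a single tropical curve drawn on it.
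\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field with a real valuation $v$, let $T=\G_m^n$ be the dense torus of $\P^n$, and let $X\subset T$ be a closed subvariety, for instance $T$ itself. An effective $d$-dimensional algebraic cycle $Y$ on $X$ has a tropicalization $\Trop(Y)$. This is a {\em tropical cycle}: a finite polyhedral complex in $\R^n$ with rational slopes, of pure dimension $d$, whose facets carry non-negative integer weights that satisfy the balancing condition.

\begin{definition}
A {\em realization} in $X$ of a tropical cycle $D$ is an effective cycle $Y$ on $X$, defined over a valued extension of $\K$, with $\Trop(Y)=D$.
\end{definition}

Katz \cite{Katz} showed that the integral realizations of $D$ in a quasiprojective toric variety form a rigid analytic space. He left aside the question of when that space is non-empty. This is the lifting problem. Hypersurfaces always lift to $T$, and most of the remaining theory concerns curves. We show that curves already contain the general case, because realizability can be tested on a hypersurface section.

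We first describe the hypersurfaces. A tropical polynomial is a finite minimum $f(w)=\min_u(c_u+\<u,w\>)$ with exponents $u\in\Z^n$. It has degree at most $k$ if its exponents lie in $k\Delta$, where $\Delta$ is the standard simplex. We write $f\cdot D$ for the stable intersection of $D$ with the hypersurface of $f$. Put $\ell(w)=\min(0,w_1,\dots,w_n)$. Fix a $C^2$ function $\varphi$ on $\R^n$ with negative definite Hessian such that $\varphi-\ell$ is bounded, for example
\[\varphi(w)=-\log(1+e^{-w_1}+\dots+e^{-w_n}).\]
For a rational polyhedron $\tau$, let $\tau^\circ$ be its relative interior and let $M_\tau$ be the lattice of restrictions of integral linear functions to the linear space parallel to $\tau$.

\begin{definition}\label{d:fine}
Fix a polyhedral structure on $D$. A sequence of tropical polynomials $f_k$ is {\em fine for} $D$ if the following hold.
\begin{enumerate}
\item[(F1)] The degree of $f_k$ is at most $k$, and $f_k=k\varphi+O(1/k)$ on every compact set.
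\item[(F2)] At each point of each cell $\tau$ of $D$, the exponents attaining the minimum in $f_k$ have affinely independent images in $M_\tau$.
\item[(F3)] Each facet $\sigma$ contains a non-empty open set $U_\sigma\subset\sigma^\circ$ such that, for every ball $B\subset U_\sigma$ and all large $k$, the differences of the slopes of $f_k|_B$ generate $M_\sigma$.
\end{enumerate}
\end{definition}

Thus the hypersurface of $f_k$ is a honeycomb of mesh about $1/k$, it is transverse to $D$, and it is not a multiple along $D$. Every $D$ has a fine sequence (Lemma \ref{l:exist}).

\begin{definition}
A tropical cycle $D$ is {\em reduced} if there is no non-zero tropical cycle $E$ of the same dimension with $2E\leq D$.
\end{definition}

Cycles with all weights one are reduced. These include Bergman fans, tropical linear spaces and smooth tropical varieties. Cycles that are not the sum of two non-zero cycles are also reduced.

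\begin{theorem}\label{t:lefschetz}
Let $D$ be a reduced tropical cycle of dimension $d\geq 2$, and let $(f_k)$ be fine for $D$. For all sufficiently large $k$, the cycle $D$ is realizable in $X$ if and only if $f_k\cdot D$ is realizable in $X$.
\end{theorem}

The theorem fails for $d=1$, since points always lift to $T$. A large degree is also needed. A hyperplane section of the two-dimensional Bergman fan of a rank three matroid is a tropical line, and it lifts whether or not the matroid is representable.

The theorem comes from a statement about individual realizations. For a $d$-dimensional complex $E$ with real weights, let $\|E\|$ be the integral of the absolute value of the weight against the Monge--Amp\`ere measure of $\varphi$ (Section \ref{s:MA}). For a tropical cycle this is its degree.

\begin{theorem}\label{t:structure}
Let $D$ and $(f_k)$ be as in Theorem \ref{t:lefschetz}, and let $\epsilon>0$. For all sufficiently large $k$, every realization $Z$ of $f_k\cdot D$ in $X$ lies on an effective $d$-dimensional cycle $Y$ on $X$ with
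\[\deg Y=\deg D\qquad\text{and}\qquad \|\Trop(Y)-D\|<\epsilon.\]
If $Z$ is integral, then so is $Y$.
\end{theorem}

One cannot ask for $\Trop(Y)=D$ here. If a vertex of $D$ can be opened up into a small cycle, then doing so does not change $f_k\cdot D$.

Sections of reduced cycles turn out to be reduced, so Theorem \ref{t:lefschetz} can be iterated. This gives our main application.

\begin{theorem}\label{t:curves}
For every reduced tropical cycle $D$ of dimension $d\geq 2$ there are tropical polynomials $h_1,\dots,h_{d-1}$ such that $D$ is realizable in $X$ if and only if the tropical curve $h_1\cdots h_{d-1}\cdot D$ is realizable in $X$.
\end{theorem}

With no hypothesis on the weights, there is a version up to multiples. Let $N_X(D)$ be the least positive integer $N$ such that $ND$ is realizable in $X$, or $\infty$ if there is none.

\begin{theorem}\label{t:multiples}
Let $D$ be any tropical cycle of dimension $d\geq 2$, and let $(f_k)$ be fine for $D$. If $N_X(D)$ is finite, then $N_X(f_k\cdot D)\leq N_X(D)$ for all $k$. Otherwise $N_X(f_k\cdot D)\to\infty$.
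\end{theorem}

The proofs use a compactness argument and give no effective bound on $k$. The bound may depend on $\K$ and $X$. We do not know whether reducedness can be dropped from Theorem \ref{t:lefschetz}. It cannot be dropped from Theorem \ref{t:structure}.

The argument has two main steps. First, a realization $Z$ of $f_k\cdot D$ has degree of order $k$ and sectional genus of order $k^2$. As in Halphen's theorem, this places it on a variety $Y$ of bounded degree. At that stage $\Trop(Y)$ could be much larger than $D$, and $Z$ could meet only some of the sheets of $Y$ over $D$. Second, we construct polynomials on $Y$ whose tropicalizations have prescribed Monge--Amp\`ere mass on each sheet, and we intersect them with $Z$. B\'ezout's theorem then forces equality in H\"older's inequality. This says that $Z$ is spread evenly over all of $Y$.

Lifting theorems for curves are due to, among others, Nishinou--Siebert \cite{NS}, Speyer \cite{Speyer}, Cheung--Fantini--Park--Ulirsch \cite{CFPU}, Ranganathan--Santos-Parker--Wise \cite{RSW} and Cela--Koyama \cite{CK}. Obstructions for curves appear in \cite{KatzSpace,BK,BS}. In higher dimension, Katz--Payne \cite{KP} relate realizations of fans to matroids, and Yu \cite{JYu} and Babaee--Huh \cite{BH} give obstructions to realizability up to multiples. The tropical Lefschetz theorems of Adiprasito--Bj\"orner \cite{AB} and Arnal--Renaudineau--Shaw \cite{ARS} concern homology. The closest precedent for our theorem is the use of sections of high degree by Fantechi--Pardini \cite{FP} and Vakil \cite{Vakil} to transfer deformation problems to curves. There the ambient variety is given, while here its existence is the point at issue. Our second step follows Demailly's method of mass concentration \cite{Demailly}, in a form close to that of Popovici \cite{Popovici}. We replace the solution of a Monge--Amp\`ere equation by an extremal determinant, an idea taken from Berman \cite{Berman}.

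Section 2 collects background, and Section 3 treats the combinatorics of fine sections. The variety $Y$ is constructed in Section 4 and cut into sheets in Section 5. Section 6 proves the main inequality. Section 7 shows that limits of realizable cycles are realizable, and Section 8 deduces the theorems.

\section{Tropical Geometry}

\subsection{Cycles and sections}
Enlarging $\K$ does not affect realizability, and countably many valued extensions embed in a common one. We therefore assume that $\K$ is complete and algebraically closed, that its value group is $\R$, and that the cycles under discussion are defined over it. The degree of a cycle on $T$ is that of its closure in $\P^n$. The degree of a $d$-dimensional tropical cycle $D$ is the total weight of $\ell^d\cdot D$, and its support is written $|D|$. We use the following standard facts.

\begin{enumerate}
\item[(T1)] One has $\deg\Trop(Y)=\deg Y$. Tropicalization commutes with push-forward along homomorphisms of tori \cite[Thm 13.17]{Gubler}.
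\item[(T2)] Where $\Trop(Y)$ and $\Trop(Y')$ meet in the expected dimension, $\Trop(Y\cdot Y')$ is their stable intersection, and its support is their set-theoretic intersection \cite[Thms 1.1 and 5.1.1]{OP}.
\item[(T3)] Let $F$ be a polynomial with tropicalization $f$. If $a\in T(\K)$ has valuation zero and general reduction, then $F(ax)=0$ meets $Y$ properly, in a cycle with tropicalization $f\cdot\Trop(Y)$ \cite[Thm 5.3.3]{OP}.
\item[(T4)] The number $\deg(f\cdot D)$ depends monotonically on the Newton polytope of $f$, and is unchanged when that polytope is translated.
\end{enumerate}

By (T3), if $D$ is realizable in $X$ then so is $f\cdot D$. This is the easy direction of all our theorems.

\subsection{Monge--Amp\`ere measures}\label{s:MA}
Let $B\subset\R^d$ be open and convex, and let $M$ be a lattice in the dual space. A concave function $\psi$ on $B$ has the Monge--Amp\`ere measure
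\[\MA_M(\psi)(S)=d!\,\vol_M(\partial\psi(S)),\]
where $\partial\psi(S)$ is the set of supergradients at points of $S$ and $M$ has covolume one. Polarization gives mixed measures $\MA_M(\psi_1,\dots,\psi_d)$. They are weakly continuous under locally uniform convergence, and for tropical polynomials with exponents in $M$ they are the stable intersections; see \cite{Lagerberg}. Passing to a lattice that contains $M$ with index $a$ multiplies them by $a$.

\begin{lemma}\label{l:mixed}
Let $\varphi$ be $C^2$ on $B$ with negative definite Hessian, and let $\psi$ be concave. The measure $\nu=\MA_M(\varphi,\dots,\varphi,\psi)$ gives no mass to affine subspaces of codimension two. If $\MA_M(\psi)\geq\rho\,\MA_M(\varphi)$ on all closed balls, for a constant $\rho\geq0$, then $\nu\geq\rho^{1/d}\MA_M(\varphi)$.
\end{lemma}

\begin{proof}
Choose coordinates with $M=\Z^d$. Put $P=-\Hess\varphi$, and let $H$ be the positive semidefinite matrix of measures $-\Hess\psi$. Then $\nu=(d-1)!\det(P)\tr(P^{-1}H)$. The gradient of $\psi$ has locally bounded variation, which gives the first claim. Let $H_0$ be the density of the absolutely continuous part of $H$. The absolutely continuous part of $\MA_M(\psi)$ has density $d!\det H_0$ \cite[Sec. 4]{McCann}. Hence $\det(P^{-1}H_0)\geq\rho$ almost everywhere. The inequality of arithmetic and geometric means gives $\tr(P^{-1}H_0)\geq d\rho^{1/d}$.
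\end{proof}

For a $d$-dimensional complex $E$ with real weights $E(\sigma)$, we set
\[\|E\|=\sum_\sigma|E(\sigma)|\,\MA_{M_\sigma}(\varphi|_\sigma)(\sigma^\circ).\]

\begin{lemma}\label{l:mass}
If $E$ is a tropical cycle, then $\|E\|=\deg E$.
\end{lemma}

\begin{proof}
The cycle $E$ is a closed positive supercurrent. Every concave function on $\R^n$ therefore has a Monge--Amp\`ere measure on $E$, whose total mass is unchanged when the function is altered on a compact set \cite{Lagerberg}. This mass is $\|E\|$ for $\varphi$ and $\deg E$ for $\ell$. Subtract $(w_1+\dots+w_n)/(n+1)$ from both functions, so that they tend to $-\infty$ at infinity. For $\epsilon>0$ and large $R$, the function $\min(\varphi,(1+\epsilon)\ell+R)$ equals $\varphi$ on any given compact set, and equals $(1+\epsilon)\ell+R$ near infinity. Thus $\|E\|\leq(1+\epsilon)^d\deg E$. Now exchange $\varphi$ and $\ell$.
\end{proof}

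\section{Fine Hypersurfaces}

From now on $D$ is a tropical cycle of dimension $d\geq2$, not necessarily reduced.

\begin{lemma}\label{l:mesh}
Suppose that $(f_k)$ satisfies {\rm (F1)}. Uniformly for $w$ in a compact set, the domains of linearity of $f_k$ that contain $w$ have diameter $O(1/k)$, and the exponents attaining the minimum at $w$ are $k\nabla\varphi(w)+O(1)$.
\end{lemma}

\begin{proof}
If $f_k$ is affine on a segment of length $r\leq1$ through $w$, then $k\varphi$ is within $O(1/k)$ of an affine function there. Hence $kr^2=O(1/k)$. For the second claim, use $f_k(w+h)\leq f_k(w)+\<u,h\>$ for all $h$ of length $1/k$.
\end{proof}

\begin{lemma}\label{l:exist}
There is a sequence that is fine for $D$.
\end{lemma}

\begin{proof}
The gradient of $\varphi$ is a diffeomorphism onto $\Delta^\circ$. Let $g_k$ be the minimum of the affine functions tangent to $k\varphi$ that have integral slope. Every point of a fixed compact set is within $O(1/k)$ of a point of tangency, so $(g_k)$ satisfies (F1).

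Choose a relatively compact ball $U_\sigma$ in each $\sigma^\circ$, and vectors $e_1,\dots,e_d\in\Z^n$ restricting to a basis of $M_\sigma$. In $U_\sigma$ choose a $k^{-1/2}$-separated and $2k^{-1/2}$-dense set of points at which $g_k|_\sigma$ is differentiable. For each such point $w$, take a term $\alpha$ of $g_k$ attaining the minimum there, and add the $d$ terms $\alpha(y)+\<e_j,y-w\>$. Their exponents lie in $k\Delta$ for large $k$. On a compact set, each new term is at least
\[k\varphi(y)+ck|y-w|^2-C|y-w|\]
for positive constants $c,C$. So (F1) persists, and the terms added at $w$ do not attain the minimum at the other chosen points. Near $w$, the slopes on $\sigma$ now form a unimodular simplex. This gives (F3).

A small enough perturbation of the coefficients of each polynomial preserves (F1) and (F3). A generic one achieves (F2), because a failure of (F2) imposes one of finitely many non-trivial affine relations on the coefficients.
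\end{proof}

Fix a fine sequence $(f_k)$. The function $f_k$ subdivides the affine span of each facet $\sigma$. We call the cells of dimensions $d$ and $d-1$ {\em regions} and {\em walls}. The {\em standard weight} of a wall is the lattice length in $M_\sigma$ of the jump in slope across it. By (F2), the subdivision is dual to a triangulation at all points of $\sigma$. Also by (F2), the cycle $f_k\cdot D$ consists of the walls in the facets $\sigma$, with $D(\sigma)$ times their standard weights.

\begin{lemma}\label{l:rigid}
Let $U$ be open in the affine span of a facet $\sigma$. Let $S\subset U\cap\sigma$ be a compact convex set with non-empty interior that meets no face of $\sigma$ of codimension two or more. For large $k$, every balanced weighting of the walls in $U\cap\sigma^\circ$ is a constant multiple of the standard one on the walls meeting $S\cap\sigma^\circ$.
\end{lemma}

\begin{proof}
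Consider the ratio of the given weight to the standard weight. Three walls meet along each cell of codimension two in $U\cap\sigma^\circ$, and balancing makes their ratios equal. Let $P$ be a region close to $S$. By Lemma \ref{l:mesh} it is a polytope contained in $U$, and $\partial P\cap\sigma^\circ$ is either $\partial P$ or its intersection with an open half-space. Since $d\geq2$, this is a connected manifold, so the ratio is constant on it. Any two regions meeting $S\cap\sigma^\circ$ are joined by a general segment in $\sigma^\circ$ close to $S$. Consecutive regions along this segment share a wall.
\end{proof}

Fix a closed ball $B_\sigma\subset U_\sigma$ in each facet. Let $k$ be large, and let $W\leq f_k\cdot D$ be a tropical cycle of dimension $d-1$. Define a weighting $E_W$ of the facets of $D$ by letting $E_W(\sigma)$ be the ratio of the weights of $W$ to the standard weights on $B_\sigma$. It is additive in $W$, and $E_{f_k\cdot D}=D$. By Lemma \ref{l:rigid}, the same ratio holds on any given compact subset of $\sigma^\circ$ once $k$ is large, uniformly in $W$.

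\begin{proposition}\label{p:subcycle}
For all large $k$ and all $W\leq f_k\cdot D$, the weighting $E_W$ is a tropical cycle. If $W\neq0$, then $E_W\neq0$.
\end{proposition}

\begin{proof}
By (F3), the standard weights of the walls in $B_\sigma$ have no common factor. So $E_W(\sigma)$ is an integer.

Let $\tau$ be a cell of $D$ of dimension $d-1$, and fix a closed ball in $\tau^\circ$. For large $k$, the function $f_k$ is not affine on this ball. By (F2), the ball contains a point near which the hypersurface of $f_k$ is a hyperplane transverse to $\tau$. Let $u$ be the jump in slope there. By Lemma \ref{l:rigid}, the ratio of $W$ at this point in each facet $\sigma\supset\tau$ is $E_W(\sigma)$. Modulo the directions of $\tau$, the balancing sum of $W$ at this point is the balancing sum of $E_W$ along $\tau$, multiplied by the lattice length of $u$ in $M_\tau$. Hence $E_W$ is balanced.

For the last claim, fix $b\in\Delta^\circ$ such that $1,b_1,\dots,b_n$ are linearly independent over $\Q$. Let $w_\sigma$ be the point of the affine span of $\sigma$ at which $\varphi-\<b,\cdot\>$ is largest. We choose $b$ generically, so that $w_\sigma\notin\partial\sigma$ for all $\sigma$. For large $k$, the Newton polytope of $f_k$ contains a translate of $\Delta$, and it contains $kb$ in its interior.

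Suppose that $W\neq0$. By (T4), the curve $\Gamma=f_k^{d-2}\cdot W$ is non-zero. The function $h=f_k-k\<b,\cdot\>$ tends to $-\infty$ at infinity, so it attains its maximum on $|\Gamma|$ at some point $w$. Its outgoing slopes along $\Gamma$ at $w$ are irrational, hence strictly negative. Therefore $f_k\cdot\Gamma$ has positive weight at $w$, and so does $f_k^d\cdot D$. The exponents attaining the minimum at $w$ must then span an affine space of dimension at least $d$. By (F2), $w$ is a vertex of the subdivision in the interior of a facet $\sigma$. By balancing, $\Gamma$ contains all $d+1$ edges at $w$. These edges span the regions at $w$, so $w$ is a local maximum of $h$ on $\sigma$. By concavity it is the maximum on the affine span of $\sigma$.

This maximum tends to $w_\sigma$ as $k\to\infty$. So for large $k$ we have $w_\sigma\in\sigma^\circ$, and $W$ meets a fixed compact neighborhood of $w_\sigma$ in $\sigma^\circ$. Hence $E_W(\sigma)>0$.
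\end{proof}

\begin{corollary}\label{c:reduced}
If $D$ is reduced, then $f_k\cdot D$ is reduced for all large $k$.
\end{corollary}

\begin{proof}
If $2W\leq f_k\cdot D$, then $2E_W\leq D$. So $E_W=0$, and $W=0$.
\end{proof}

\section{Varieties of Bounded Degree}

In this section $Z\subset X$ is an irreducible variety of dimension $d-1$ with $\Trop(Z)\leq f_k\cdot D$. Its degree $e$ is at most $k\deg D$ by (T4). All constants are independent of $Z$ and $k$. By Bertini's theorem, a general linear space of codimension $d-2$ cuts $Z$ in an irreducible curve. Let $g$ be the geometric genus of that curve.

\begin{lemma}\label{l:genus}
There is $c>0$ such that $g\geq ck^2$ for all large $k$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:subcycle}, $\Trop(Z)$ contains all the walls in one of the balls $B_\sigma$. Take a generic translate $\Lambda$ of the standard tropical linear space of codimension $d-2$ that cuts $B_\sigma$ transversely, in a two-dimensional disc passing near its center. The linear spaces $L$ with $\Trop(L)=\Lambda$ are Zariski dense in the Grassmannian, so we may assume that $C=Z\cap L$ is a general section. By (T2), $\Trop(C)$ is given along the disc by the traces of the walls. These form a trivalent planar graph whose faces have diameter $O(1/k)$. It thus has at least $c'k^2$ vertices for some $c'>0$, and no two edges at a vertex are parallel.

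The normalization of $C$ is a curve of genus $g$ with $r\leq(n+1)e$ punctures. Its minimal skeleton has at most $2g-2+r$ vertices. The skeleton maps onto $\Trop(C)$, and the map is affine on each edge \cite{BPR}. Every vertex counted above is therefore the image of a vertex of the skeleton. So $2g-2+r\geq c'k^2$.
\end{proof}

The next argument is a weak form of Halphen's bound that is valid in every characteristic.

\begin{proposition}\label{p:bounded}
There is a constant $s_0$ with the following property. For all large $k$, the variety $Z$ has degree at least $k/s_0$, and it lies on a unique irreducible $d$-dimensional variety $Y(Z)\subset T$ of degree at most $s_0$. Moreover, $Y(Z)\subset X$.
\end{proposition}

\begin{proof}
Let $\pi:\P^n\dashrightarrow\P^{d+1}$ be a general linear map, and let $Z'$ be the closure of $\pi(Z)$. It has codimension two and degree $e$, and it is birational to $Z$. Its Hilbert function in degree $t$ is at most $e\binom{t+d-1}{d-1}$ \cite{Chardin}.

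Let $s$ be the least degree of a form $P$ vanishing on $Z'$. Then $P$ is irreducible. Comparing dimensions in degree $s-1$ gives $s^2\leq d(d+1)e$. For $t\geq2s$, the forms of degree $t$ modulo $P$ have dimension at least $s(t/2)^d/d!$, while the Hilbert function of $Z'$ is at most $edt^{d-1}$. So $Z'$ also lies on a form prime to $P$, of degree $t$ with $2s\leq t=O(e/s)$.

A general $\P^3\subset\P^{d+1}$ now cuts $Z'$ in a curve of geometric genus $g$ that lies in a complete intersection curve of type $(s,t)$. The group $H^1(\O(s+t))$ vanishes on the complete intersection. It therefore vanishes on the curve, and on its normalization. Riemann--Roch gives
\[ck^2\leq g\leq(s+t)e=O(e^2/s).\]
As $e\leq k\deg D$, we find that $s$ and $k/e$ are bounded.

Suppose that $Z$ lies on an irreducible $V\subset\P^n$ of dimension greater than $d$. A general $\pi$ is dominant on $V$, so $P\circ\pi$ does not vanish on $V$. Hence $Z$ lies on an irreducible divisor in $V$ of degree at most $s\deg V$. Starting with $V=\P^n$, we reach a $d$-dimensional variety $Y(Z)$ of bounded degree. Since $e\to\infty$, B\'ezout's theorem shows that a polynomial of bounded degree vanishing on $Z$ vanishes on $Y(Z)$ when $k$ is large. This gives uniqueness and the inclusion in $X$.
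\end{proof}

\section{Sheets}

We need coordinates on the varieties $Y(Z)$ that are uniform in $k$. Fix a non-principal ultrafilter $\omega$ on the positive integers. The phrase {\em almost all} $k$ and all limits in $k$ in this section and the next refer to $\omega$. A quantity that takes finitely many values is constant for almost all $k$. Let ${}^*\K$ be the ultrapower of $\K$. It is an algebraically closed valued field whose value group is the ultrapower ${}^*\R$.

Let $Y_k\subset T$ be irreducible $d$-dimensional varieties of bounded degree. Their closures have finitely many Hilbert polynomials; see \cite[proof of Thm 3.2]{KP}. Their Hilbert points thus define an irreducible variety $Y$ over ${}^*\K$. Its degree, and each value of its Hilbert function, agree with those of almost all $Y_k$.

Let $\sigma$ be a facet of $D$. Choose characters $x=(x_1,\dots,x_d)$ of $T$ restricting to a basis of $M_\sigma$. They identify the affine span of $\sigma$ with $\R^d$, and $M_\sigma$ with $\Z^d$. For an open ball $B\subset\sigma^\circ$ and a lattice $\Z^d\subset M\subset\Q^d$, the {\em polyannulus} $\mathcal A(B,M)$ is the part of $(\Spec\K[M])^{\rm an}$ lying over $B$. Its analytic functions are the series $\sum_{u\in M}a_uz^u$ such that $v(a_u)+\<u,\xi\>\to\infty$ for every $\xi\in B$.

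The following proposition is in the spirit of Ducros's work on skeleta \cite{Ducros}.

\begin{proposition}\label{p:sheets}
Suppose that $x:Y_k\to\G_m^d$ is dominant. Lebesgue almost every point of $\sigma^\circ$ is the center of a ball $B$ for which there are lattices $M_1,\dots,M_r$ and Laurent polynomials $g_{1,k},\dots,g_{m,k}$, with supports independent of $k$, such that the following hold for almost all $k$.
\begin{enumerate}
\item Let $Y_k'\subset T\times\G_m^m$ be the graph of the $g_{j,k}$ over the part of $Y_k$ where they do not vanish. The part of $\Trop(Y'_k)$ over $B$ is a disjoint union of $r$ graphs of affine maps on $B$. The $i$th graph is open in $\Trop(Y'_k)$ and has weight one and lattice $M_i$.
\item The part of $Y_k^{\rm an}$ over $B$ is the disjoint union of the preimages of these graphs. The $i$th preimage is isomorphic over $B$ to $\mathcal A(B,M_i)$. The coordinates $z$ on it are scalar multiples of characters that do not depend on $k$.
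\end{enumerate}
\end{proposition}

\begin{proof}
Choose a countable, algebraically closed, non-trivially valued subfield $\K_0\subset{}^*\K$ over which $Y$ is defined. We may assume that $\sigma$ is defined over its value group $\Gamma_0$. Let $\xi\in\sigma^\circ$ be such that $\<u,\xi\>-\gamma$ is never infinitesimal for $u\in\Z^d\setminus\{0\}$ and $\gamma\in\Gamma_0$. This excludes countably many hyperplanes. An affine function with rational slope and constant term in $\Gamma_0$ then has constant sign on a ball of positive real radius around $\xi$.

Give $\K_0(x)$ the monomial valuation with $v(x)=\xi$. Its value group is $\Gamma_0\oplus\Z^d$, and its residue field is algebraically closed. Let $y_1,\dots,y_h$ be its extensions to $\K_0(Y)$, with ramification indices $e_1,\dots,e_h$. The generalized stability theorem \cite[Thm 1.1]{Kuhlmann} says that a valued function field over a defectless field is defectless if equality holds in Abhyankar's inequality. It applies to $\K_0(x)$ and gives
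\begin{equation}\label{e:stable}
e_1+\dots+e_h=[\K_0(Y):\K_0(x)].
\end{equation}
The right side is the degree of $x|_{Y_k}$ for almost all $k$. Choose non-zero functions $g_1,\dots,g_m\in\K_0[Y]$ whose values distinguish the $y_i$ and generate each of their value groups modulo $\Gamma_0$. They define a variety $Y'$ over $\K_0$. Representing their coefficients by sequences defines the $g_{j,k}$ and $Y'_k$.

We now use quantifier elimination for algebraically closed valued fields. The set of valuations of points of $Y'$, in any such field containing $\K_0$, is defined by one Boolean combination of rational linear inequalities with constants in $\Gamma_0$; see \cite{Ducros}. By \L o\'s's theorem, the corresponding inequalities define $\Trop(Y'_k)$ for almost all $k$. In particular the set has dimension $d$. By the choice of $\xi$, there is a ball $B$ around $\xi$ such that the part of this set with $x$-coordinates in $B$ is a disjoint union of graphs of affine maps on $B$. We can also arrange that the image of each graph in $\R^n$ either equals $B\subset\sigma$ or misses $\sigma$. The same holds for almost all $\Trop(Y'_k)$.

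The value vectors of $y_1,\dots,y_h$ lie on distinct graphs. The lattice of the graph containing that of $y_i$ is the value group of $y_i$ modulo $\Gamma_0$, so it contains $\Z^d$ with index $e_i$. By (T1), the degree of $x|_{Y_k}$ is the sum over all graphs of the weight times this index. Comparing with \eqref{e:stable}, we see that there are no other graphs and that all weights are one. Keeping the graphs that lie over $\sigma$ gives (1).

On the open part of $Y_k^{\rm an}$ where $v(x)\in B$, the valuations of the $g_{j,k}$ are bounded on a dense subset. So the $g_{j,k}$ have no zeros there, which gives the first claim of (2). Now fix a graph, and choose characters $z_1,\dots,z_d$ restricting to a basis of its lattice. Complete them to a basis by characters whose valuations are constant on the graph. After rescaling, these constants are zero and $v(z)$ is a linear function on $B$.

For a $d$-dimensional rational polytope $P\subset B$, the preimage in $(Y'_k)^{\rm an}$ of the graph over $P$ is closed in the affinoid over $P\times[-\epsilon,\epsilon]^{n+m-d}$ for small $\epsilon$. It lies over $P\times\{0\}$. The map $z$ from it to the closed polyannulus over $P$ is thus a morphism of affinoids without boundary, and so is finite \cite[Cor 2.5.13]{Berkovich}. It has degree one, by (T2) applied to the fibers of $z$. Its source is reduced of pure dimension $d$ and its target is normal. It is therefore an isomorphism.
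\end{proof}

We call the pieces in (2) the {\em sheets} of $Y_k$ over $B$. We label them independently of $k$. The proposition remains true for smaller balls. For a sheet $A$ with lattice $M_A$, put $a_A=[M_A:M_\sigma]$ and $\MA_A=\MA_{M_A}$.

A cycle $V$ on $Y_k$ has a tropicalization $\Trop_A(V)$ in the sheet. It is the part of the tropicalization of the corresponding cycle on $Y'_k$ that lies on the graph of $A$, viewed as a weighted complex in $B$ with lattice $M_A$. By (T1), the push-forwards of the $\Trop_A(V)$ add up to $\Trop(V)$ on $B$. In particular, $\Trop(Y_k)$ has weight $\sum_Aa_A$ on $B$.

\section{The Degree Inequality}

\subsection{Interpolation}
A non-zero regular function $G$ on $Y_k$ restricts on each sheet $A$ to a non-zero series $\sum a_{A,u}(G)z^u$. Its tropicalization on $A$ is the concave function
\[\psi_{A,G}(\xi)=\min_u\bigl(v(a_{A,u}(G))+\<u,\xi\>\bigr).\]
Away from the corner locus of $\psi_{A,G}$, this is the valuation of $G$.

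The next lemma produces one function with many slopes in prescribed places. Its proof is the exchange argument from valuated matroid intersection \cite{Murota}.

\begin{lemma}\label{l:interpolation}
Let $V$ be an $N$-dimensional space of regular functions on $Y_k$. For $i=1,\dots,N$, choose a sheet $A_i$ and a point $\xi_i$ of its ball. Then there are $G\in V\setminus\{0\}$ and $u_i\in M_{A_i}$ such that $u_i$ is a supergradient of $\psi_{A_i,G}$ at $\xi_i$, and the pairs $(A_i,u_i)$ are distinct.
\end{lemma}

\begin{proof}
For each sheet $A$, the functionals $a_{A,u}$ span the dual of $V$. Fix a basis of $V$, and choose $(u_i)$ to minimize
\[\Phi=v\bigl(\det(a_{A_1,u_1},\dots,a_{A_N,u_N})\bigr)+\sum_i\<u_i,\xi_i\>.\]
The minimum is finite, and it is attained because the series converge. The pairs $(A_i,u_i)$ are then distinct. Let $G_1,\dots,G_N$ be the basis dual to these functionals, and put
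\[c_{ij}=\psi_{A_i,G_j}(\xi_i)-\<u_i,\xi_i\>.\]
Regard $c_{ij}$ as the cost of an arc from $i$ to $j$.

We claim that no directed cycle, loops included, has negative cost. Otherwise, take one with the fewest arcs, say $1\to2\to\dots\to r\to1$, of cost $\gamma<0$. Let $\pi$ be any other permutation of $\{1,\dots,r\}$. Close up each arc of $\pi$ that is not in the cycle by the path along the cycle from $\pi(i)$ to $i$. The resulting cycles have fewer than $r$ arcs, so they have non-negative cost. Their sum differs from $\pi$ by a circulation supported on the given cycle, that is, by $s$ times that cycle. Looking at an arc of the cycle that is not in $\pi$ shows that $s\geq0$. So the cost of $\pi$ is at least $-s\gamma\geq0$.

For $i\leq r$, replace $u_i$ by an exponent $u_i'$ attaining the minimum in $\psi_{A_i,G_{i+1}}(\xi_i)$, with indices taken modulo $r$. This changes $\Phi$ by
\[v\bigl(\det(a_{A_i,u'_i}(G_j))_{i,j\leq r}\bigr)+\sum_{i\leq r}\<u'_i-u_i,\xi_i\>.\]
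Expand the determinant and add the last sum to the valuation of each term. The term of the cycle gives $\gamma$, and each other term gives at least the cost of its permutation. So $\Phi$ changes by $\gamma<0$. This contradiction proves the claim.

Let $c_i$ be the least cost of a path starting at $i$, possibly empty. Then $c_{ij}+c_j\geq c_i$. Put $G=\sum b_jG_j$ with $v(b_j)=c_j$. We have
\[\psi_{A_i,G}(\xi_i)\geq\min_j(c_{ij}+c_j)+\<u_i,\xi_i\>\geq c_i+\<u_i,\xi_i\>.\]
Since $a_{A_i,u_i}(G)=b_i$, the exponent $u_i$ attains the minimum at $\xi_i$.
\end{proof}

\subsection{Densities on sheets}
Let $Z_k\subset X$ be irreducible of dimension $d-1$ with $\Trop(Z_k)\leq f_k\cdot D$, and put $Y_k=Y(Z_k)$. For almost all $k$, the cycle $E=E_{\Trop(Z_k)}$ and the degree $\delta=\deg Y_k$ are constant. Put
\[\zeta=\lim_k\frac{\deg Z_k}{k}.\]

If $E(\sigma)>0$, then the map $x$ attached to $\sigma$ is dominant on $Y_k$ for large $k$. Otherwise $x(Z_k)$ would lie on a hypersurface of bounded degree. The walls in $B_\sigma$ would then lie in boundedly many hyperplanes, contrary to Lemma \ref{l:mesh}.

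By Proposition \ref{p:sheets} and Vitali's covering theorem, we can cover $|E|$ up to a null set by countably many disjoint open balls, each relatively compact in a ball to which the proposition applies. We consider all sheets over these balls. Write $B_A$ for the ball under $A$.

By Lemma \ref{l:rigid}, on $B_A$ the complex $\Trop_A(Z_k)$ is $\lambda_A$ times the hypersurface of $f_k$, whose weights are now measured in $M_A$. The number $\lambda_A\geq0$ is bounded, and it has bounded denominator by Lemma \ref{l:mesh}. So it is constant for almost all $k$. Pushing forward to a ball $B\subset\sigma$ gives $\sum_{B_A=B}\lambda_Aa_A=E(\sigma)$. Put $\mu_A=\MA_A(\varphi)(B_A)$. Then Lemma \ref{l:mass} gives
\begin{equation}\label{e:masses}
\sum_A\lambda_A\mu_A=\deg E,\qquad\sum_A\mu_A\leq\delta.
\end{equation}
For the inequality, apply that lemma to $\Trop(Y_k)$ and finitely many balls at a time.

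\begin{proposition}\label{p:concentration}
Let $\rho_A\geq0$ be real numbers, all but finitely many zero, with $\sum\rho_A\mu_A=\delta$. Then
\[\sum_A\lambda_A\rho_A^{1/d}\mu_A\leq\zeta.\]
\end{proposition}

\begin{proof}
We use only the sheets with $\rho_A>0$.

{\em Step 1: auxiliary polynomials.} For each $t$, the polynomials of degree at most $t$ restrict on almost all $Y_k$ to a space of dimension $N_t$, where $N_t\sim\delta t^d/d!$. Distribute $N_t$ points among the sheets so that, as $t\to\infty$, the counting measure on $B_A$ multiplied by $d!/t^d$ converges weakly to $\rho_A\MA_A(\varphi)$. Lemma \ref{l:interpolation} gives a polynomial $G_{t,k}$. Let $\psi_{A,t,k}$ be its tropicalization on $A$, shifted to vanish at the center of $B_A$.

The slopes of $\psi_{A,t,k}$ are $O(t)$, uniformly in $k$. Indeed, the coordinates $z$ on $A$ are rational functions of bounded degree. By B\'ezout's theorem, there is a non-zero polynomial relation $R(z,G_{t,k})=0$ on $Y_k$ of degree $O(t)$ in $z$. On an open set where $\psi_{A,t,k}$ has slope $u$, two terms of this relation have equal valuation. So a non-zero integer multiple of $u$ is a difference of exponents of $z$ in $R$.

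For fixed $t$, the slopes thus lie in a finite set. Hence $\psi_{A,t,k}$ converges uniformly to a concave function $\psi_{A,t}$. This function still has distinct supergradients in $M_A$ at the chosen points. Along a subsequence of values of $t$, the functions $\psi_{A,t}/t$ converge uniformly to concave functions $\psi_A$.

Let $P\subset B_A$ be a closed ball. After division by $t$, the supergradients at the chosen points of $P$ are distinct points of $t^{-1}M_A$. For large $t$ they lie in any given neighborhood of the compact set $\partial\psi_A(P)$. Counting them gives
\begin{equation}\label{e:MAlower}
\MA_A(\psi_A)(P)\geq\rho_A\MA_A(\varphi)(P).
\end{equation}

{\em Step 2: a curve.} Fix $t$, and write $G=G_{t,k}$. It does not vanish on $Y_k$, so by B\'ezout's theorem it does not vanish on $Z_k$ for large $k$. Cut $Z_k$ by $d-2$ general hypersurfaces with tropicalization $f_k$, applying (T3) in each of the finitely many embeddings that define our sheets. We obtain an effective one-cycle $C_k$, on no component of which $G$ vanishes, such that $\Gamma=\Trop_A(C_k)$ is $\lambda_A$ times the stable intersection $f_k^{d-1}$ in $B_A$. The polynomial $G$ has at most $tk^{d-2}\deg Z_k$ zeros on $C_k$, counted with multiplicity.

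Let $\Xi$ be a compact connected component of the intersection of $|\Gamma|$ with the corner locus of $\psi=\psi_{A,t,k}$. Then the number of zeros of $G$ on $C_k\cap A$ over $\Xi$ is
\begin{equation}\label{e:zeros}
\lambda_A\MA_A(f_k,\dots,f_k,\psi)(\Xi);
\end{equation}
compare \cite{OR}. To see this, tropicalize the graph of $G$ on $C_k$. Off the corner locus it is the graph of $\psi$ over $\Gamma$, up to the shift, and its vertical ends record the zeros of $G$. Sum the last coordinate of the balancing condition over the part above a small neighborhood of $\Xi$. The number of zeros is then minus the weighted sum of the slopes of $\psi$ along the edges leaving that neighborhood. This is the weight of $\psi\cdot\Gamma$ on $\Xi$.

{\em Step 3: the components are small.} First let $\Pi$ be any hyperplane. We show that the connected components of $|\Gamma|\cap\Pi$ have diameter $O(1/k)$. The set $|\Gamma|$ lies in the one-skeleton of the subdivision. At a vertex $w$ there are $d+1$ edges, and any proper subset of them is linearly independent and spans a cell. If $w\in\Pi$, the edges at $w$ that lie in $\Pi$ span the largest cell $P_w$ with $w\in P_w\subset\Pi$. If an edge in $\Pi$ joins $w$ to $w'$, then $w'\in P_w$. So $P_w\subset P_{w'}$, and by symmetry $P_w=P_{w'}$. Each component thus lies in a single cell, and Lemma \ref{l:mesh} applies.

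For fixed $t$, the corner locus of $\psi_{A,t,k}$ lies in boundedly many hyperplanes meeting $B_A$, with directions in a finite set. They converge as $k\to\infty$. Let $\Sigma$ be the union of the intersections of non-parallel limit hyperplanes, and let $O$ be open and relatively compact in $B_A\setminus\Sigma$. For almost all $k$, distinct hyperplanes are disjoint in a fixed neighborhood of $\overline O$. Every component $\Xi$ that meets $O$ therefore stays in one hyperplane, has diameter $O(1/k)$, and is compact.

By \eqref{e:zeros}, $G$ has at least $\lambda_A\MA_A(f_k,\dots,f_k,\psi_{A,t,k})(O)$ zeros on $C_k\cap A$.

{\em Step 4: passage to the limit.} The sheets are disjoint. Add the last estimate over them, divide by $k^{d-1}$, and take the limit in $k$, using $f_k/k\to\varphi$ and weak continuity. Then let $O$ exhaust $B_A\setminus\Sigma$. The set $\Sigma$ has no mass by Lemma \ref{l:mixed}, so
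\[\sum_A\lambda_A\MA_A(\varphi,\dots,\varphi,\psi_{A,t})(B_A)\leq t\zeta.\]
Dividing by $t$ and letting $t\to\infty$ gives
\[\sum_A\lambda_A\MA_A(\varphi,\dots,\varphi,\psi_A)(B_A)\leq\zeta.\]
The proposition now follows from \eqref{e:MAlower} and Lemma \ref{l:mixed}.
\end{proof}

\begin{proposition}\label{p:equality}
One has $\zeta\geq\deg E$. Suppose that equality holds, and write $\deg E/\delta=p/q$ in lowest terms. Then there is a tropical cycle $E'$ with
\[E=pq^{d-1}E'\qquad\text{and}\qquad\lim_k\|\Trop(Y_k)-q^dE'\|=0.\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{p:concentration} with $\rho_A$ proportional to $\lambda_A^{d/(d-1)}$ on a finite set of sheets, and let that set grow. With \eqref{e:masses} and H\"older's inequality, we get
\begin{align*}
\zeta&\geq\delta^{1/d}\Bigl(\sum\lambda_A^{d/(d-1)}\mu_A\Bigr)^{(d-1)/d}\\
&\geq\Bigl(\sum\mu_A\Bigr)^{1/d}\Bigl(\sum\lambda_A^{d/(d-1)}\mu_A\Bigr)^{(d-1)/d}\geq\sum\lambda_A\mu_A=\deg E.
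\end{align*}
If equality holds, then $\sum\mu_A=\delta$ and all the $\lambda_A$ are equal. By \eqref{e:masses}, their common value is $p/q$.

On each of our balls $B\subset\sigma$, the weight of almost all $\Trop(Y_k)$ is now
\[\sum_{B_A=B}a_A=\frac qpE(\sigma).\]
Both $\Trop(Y_k)$ and $(q/p)E$ have norm $\delta$, and finitely many balls carry all but an arbitrarily small part of it. So $\|\Trop(Y_k)-(q/p)E\|\to0$.

Finally, suppose that $E(\sigma)>0$, and take a ball $B$ that meets $U_\sigma$. Let $A$ be a sheet over $B$. The weights of $\Trop_A(Z_k)$ are integers, so $(p/q)u\in M_A$ for every jump $u$ in the slope of $f_k$ on $B$. By (F3) these jumps generate $M_\sigma$. Hence $q^{-1}M_\sigma\subset M_A$, and $q^d$ divides $a_A$. Thus $q^d$ divides every weight of $(q/p)E$, and we let $E'$ be the quotient.
\end{proof}

\section{Limits of Realizations}

The last ingredient is that realizability is a closed condition in bounded degree. For parameterized curves, a statement of this kind is due to T.~Y.~Yu \cite{TYu}. We argue with Chow forms.

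\begin{lemma}\label{l:closed}
Let $Y_k$ be effective $d$-dimensional cycles on $X$ of the same degree. If $E$ is a tropical cycle with $\|\Trop(Y_k)-E\|\to0$, then $E$ is realizable in $X$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $\sum_k\|\Trop(Y_k)-E\|<\infty$, and fix a non-principal ultrafilter on it. Consider the sequences in $\K$ whose valuations are bounded below, modulo those whose valuations tend to $\infty$ along the ultrafilter. They form an algebraically closed field $\K'$, and $\lim v(a_k)$ is a real valuation on it extending that of $\K$.

Let $R_k(L_0,\dots,L_d)$ be the Chow form of $\overline{Y_k}$, scaled so that the least valuation of a coefficient is zero. These forms define a non-zero form $R$ over $\K'$. The Chow forms of cycles on $\overline X$ make up a closed subvariety \cite[Ch. I.3]{Kollar}. So $R$ is the Chow form of an effective cycle $\overline Y$ on $\overline X$. Let $Y$ be its restriction to $T$.

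Let $\Lambda$ be the standard tropical linear space of codimension $d$. For Lebesgue almost every $b\in\R^n$, the translate $\Lambda+b$ is transverse to $E$, to $\Trop(Y)$, and to all $\Trop(Y_k)$. Choose a linear space $L=\{L_1=\dots=L_d=0\}$ over $\K$ with tropicalization $\Lambda+b$. Such spaces are Zariski dense, so we may assume that $L$ meets $\overline Y$ properly.

Up to a scalar, $R_k(\,\cdot\,,L_1,\dots,L_d)$ is the product of the linear forms given by the points of $\overline{Y_k}\cdot L$. The same holds for $R$. By unique factorization, the points of $\overline Y\cdot L$ are the limits of those of $\overline{Y_k}\cdot L$, with multiplicities. A limit lies in $T$ exactly when the valuations of the points have a finite limit. By (T2), the zero-cycles $\Trop(Y_k)\cdot(\Lambda+b)$ therefore converge along the ultrafilter to $\Trop(Y)\cdot(\Lambda+b)$, when tested against continuous functions of compact support.

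On a bounded set, the locus where the weights of $\Trop(Y_k)$ and $E$ differ has Euclidean $d$-volume $O(\|\Trop(Y_k)-E\|)$. The same bound holds for the measure of the set of $b$, in a bounded set, for which $\Lambda+b$ meets this locus. By the Borel--Cantelli lemma, for almost every $b$ the zero-cycles above agree with $E\cdot(\Lambda+b)$ on any bounded set once $k$ is large. Hence
\[\Trop(Y)\cdot(\Lambda+b)=E\cdot(\Lambda+b)\]
for almost every $b$. Every $d$-dimensional polyhedron meets $\Lambda+b$ transversely for a non-empty open set of $b$. So $\Trop(Y)=E$.
\end{proof}

\section{Realizations and Their Sections}

Suppose that $Z_k$ realizes $f_k\cdot D$ in $X$ for all $k$ in an infinite set, and choose $\omega$ to contain that set. Write $Z_k=\sum_{j=1}^rZ_{k,j}$ as a sum of irreducible varieties, repeated according to multiplicity. By Proposition \ref{p:subcycle}, the $E_j=E_{\Trop(Z_{k,j})}$ are non-zero tropical cycles with sum $D$. So $r$ and the $E_j$ are constant for almost all $k$. Put $Y_{k,j}=Y(Z_{k,j})$ and $\zeta_j=\lim_\omega\deg Z_{k,j}/k$. By (T4),
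\[\sum_j\zeta_j\leq\deg D=\sum_j\deg E_j.\]
Therefore equality holds in Proposition \ref{p:equality} for every $j$. We obtain positive integers $p_j,q_j$ and non-zero tropical cycles $E'_j$ with
\begin{equation}\label{e:decomposition}
D=\sum_jp_jq_j^{d-1}E'_j,\qquad\lim_\omega\|\Trop(Y_{k,j})-q_j^dE'_j\|=0.
\end{equation}
By Lemma \ref{l:closed}, applied to a subsequence, each $q_j^dE_j'$ is realizable in $X$.

\begin{proof}[Proof of Theorem \ref{t:lefschetz}]
If $D$ is realizable, then so is every $f_k\cdot D$, by (T3). Conversely, suppose that $f_k\cdot D$ is realizable for infinitely many $k$. Since $D$ is reduced and $d\geq2$, we have $p_j=q_j=1$ in \eqref{e:decomposition}. Thus $D$ is a sum of realizable cycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}]
If the theorem fails, there are counterexamples $Z_k$ for infinitely many $k$. Put $Y_k=\sum_jY_{k,j}$. This cycle lies on $X$, contains $Z_k$, and is integral if $Z_k$ is. Again $p_j=q_j=1$. So for almost all $k$ we have $\deg Y_k=\deg D$ and $\|\Trop(Y_k)-D\|<\epsilon$, a contradiction.
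\end{proof}

\begin{proof}[Proof of Theorem \ref{t:curves}]
By Lemma \ref{l:exist}, Corollary \ref{c:reduced} and Theorem \ref{t:lefschetz}, there is $h_1$ such that $h_1\cdot D$ is reduced and is realizable in $X$ exactly when $D$ is. Repeat until the dimension is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:multiples}]
The first claim is (T3). If $N_X(f_k\cdot D)$ does not tend to infinity, there is an $N$ such that $f_k\cdot ND$ is realizable for infinitely many $k$. Apply \eqref{e:decomposition} to $ND$. It shows that $q_1\cdots q_rND$ is a sum of realizable cycles.
\end{proof}

We can now return to the realization spaces of \cite{Katz}, which parameterize integral realizations.

\begin{corollary}
Suppose that $D$ has dimension at least two and is not the sum of two non-zero tropical cycles. For all large $k$, the realization space of $D$ in $\P^n$ is non-empty if and only if that of $f_k\cdot D$ is non-empty.
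\end{corollary}

\begin{proof}
By Proposition \ref{p:subcycle}, $f_k\cdot D$ is not such a sum either. All realizations of either cycle are therefore integral, and Theorem \ref{t:lefschetz} applies.
\end{proof}

We end with two examples. Let $D$ be the two-dimensional Bergman fan of a non-algebraic matroid of rank three. No multiple of $D$ is realizable over any field \cite{JYu}. By Theorem \ref{t:multiples}, for every $\K$ and every $N$, none of the first $N$ multiples of the curve $f_k\cdot D$ is realizable once $k$ is large.

The integers $q_j$ in \eqref{e:decomposition} can exceed one. Suppose that $\K$ has characteristic zero. Let $D_0$ be the tropicalization of the plane $1+x_1+x_2+x_3=0$. Cut this plane by a general hypersurface with tropicalization $f_k(2w)/2$, and take the image under the squaring map of $T$. The resulting curve realizes $f_k\cdot2D_0$. It lies on the image of the plane, which is an irreducible quartic, and so for large $k$ it lies on no quadric. Thus Theorem \ref{t:structure} fails for the non-reduced cycle $2D_0$.

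\end{document}
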